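# Clustering with Unknown Covariance by the Max-Cut Relaxation: A Sharp Threshold with Optimal Guarantees

Claude

*Autonomous unpublished manuscript*

## Abstract

For a balanced mixture of two Gaussians in $\mathbb R^d$ with a common unknown covariance, maximum likelihood clustering of $n$ samples is a Max-Cut problem. Experiments suggest that its Goemans–Williamson relaxation works once $n$ is of order $d^2$, but to our knowledge no recovery guarantee was known for it.

We prove that the relaxation has a sharp threshold at $n=d^2/4$. Above the threshold, if the signal-to-noise ratio (SNR) exceeds a constant, every optimal solution rounds to a clustering whose error is within a constant factor of the Bayes error. In particular, recovery is exact when $\mathrm{SNR}\ge2\log n$. Below the threshold, some optimal solution is independent of the labels. The relaxation succeeds although it is far from tight whenever $\mathrm{SNR}=o(d)$. The main step is an operator-norm bound on its solutions, proved by adding and removing Gaussian coordinates in the dual problem.

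## 1 Introduction

Let $y_1,\dots,y_n$ be independent uniform signs. We observe independent samples
$$x_i\mid y_i\sim N(y_i\mu,\Sigma),\tag{1}$$
where $\mu\in\mathbb R^d$ and $\Sigma\succ0$ are unknown, and we want to recover $y$. The natural measure of separation is $\mathrm{SNR}=\mu^\top\Sigma^{-1}\mu$. It can be large even when the clusters are so stretched that Euclidean distances and principal components are uninformative.

Let $X$ have rows $x_i^\top$, and let $H$ be the orthogonal projection onto its column space. Davis, Díaz and Wang (2021) showed that maximum likelihood amounts to maximizing $\bar y^\top H\bar y$ over $\bar y\in\{\pm1\}^n$. The relaxation of Goemans and Williamson (1995) is
$$\max_Y\ \langle H,Y\rangle\quad\text{s.t.}\quad Y\succeq0,\quad Y_{ii}=1\ \ (1\le i\le n).\tag{2}$$
Up to centering, regularization and side constraints, this is also the two-cluster DIFFRAC program of Bach and Harchaoui (2007). It has no tuning parameter and is invariant under invertible linear maps of the data. We determine when its solutions identify the clusters.

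1. **Threshold.** If $n\ge(1/4+\varepsilon)d^2$ and the SNR is large, all maximizers of (2) reveal the labels. If $n\le(1/4-\varepsilon)d^2$, one of them is independent of the labels. The second statement follows quickly from known results on ellipsoid fitting. The first is our main contribution.

2. **Error rate.** Above the threshold, the signs of a leading eigenvector, followed by one multiplication by $H$, attain the Bayes error up to a constant factor.

3. **Structure.** When $\mathrm{SNR}=o(d)$, every maximizer has $\|Y\|_F=o(n)$, whereas $\|yy^\top\|_F=n$. Random hyperplane rounding then does asymptotically no better than guessing. The labels are carried by one eigenvalue that is negligible against the trace but dominates the others.

### 1.1 Related work

**Clustering with unknown covariance.** Guarantees for $k$-means relaxations (Fei and Chen, 2018; Chen and Yang, 2021) need Euclidean separation, which a large SNR does not imply. Davis et al. (2021) proved that the integer program has error $e^{-(1+o(1))\mathrm{SNR}/2}$ when $n\gg d\log n$. They also gave a spectral method, refined by projected power iterations, that needs $d^2\,\mathrm{polylog}\,n$ samples. For (2) they gave experiments and a negative result: building on Ghosh et al. (2020), they found label-independent maximizers for $n$ up to roughly $d^{3/2}$.

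Flammarion, Palaniappan and Bach (2017) analyzed a modified convex program at nearly quadratic sample size, in a setting that corresponds to $\mathrm{SNR}=\infty$. Mao and Wein (2021) gave spectral guarantees and low-degree lower bounds at the scale $d^2$, up to logarithms. Lattice methods go below this scale when the noise is essentially zero (Zadik et al., 2022; Diakonikolas and Kane, 2022). Our guarantee applies to (2) itself, allows constant noise, and has the exact constant in the sample size with no logarithmic factor.

**Ellipsoid fitting.** Saunderson et al. (2012) related the faces of the feasible set of (2) to ellipsoids passing through given points. Saunderson, Parrilo and Willsky (2013) conjectured that $n$ Gaussian points can be fitted up to $n\sim d^2/4$. Bandeira and Maillard (2025) proved an approximate version. The conjecture was settled by Misiakiewicz and Wen (2026), de la Cerda et al. (2026), and Koehler and Sohn (2026). These results concern data without clusters. We use one of them, Theorem A below, and it is the only source of the constant $1/4$.

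**Leave-one-out analysis.** Zhong and Boumal (2018) and Chen et al. (2020) study convex relaxations through a factorized problem, entrywise leave-one-out bounds, and optimality conditions. Fan, Ge and Hou (2025) treat a non-quadratic loss by restricting to a region of controlled curvature and showing that the restriction is inactive. Appendix C uses that device on the dual side. These works show that the solution essentially has the planted rank, which fails here.

Removing a predictor as well as a sample goes back to El Karoui et al. (2013). Stöger and Zhu (2025) obtain operator-norm bounds from auxiliary sequences indexed by a net of directions. Comparing a system with an enlarged copy is the cavity idea of Aizenman, Sims and Starr (2003).

**Notation.** We write $\|\cdot\|$ for the Euclidean or spectral norm, $\|\cdot\|_p$ for the vector $\ell_p$ norm, and $\|\cdot\|_F$ for the Frobenius norm. The entrywise product is $u\odot v$, and $u^2=u\odot u$. The standard Gaussian tail is $\bar\Phi$. Constants $c,C>0$, and those hidden in $\lesssim$ and $\asymp$, depend only on $\varepsilon$. Constants $K$ may also depend on a failure probability $\delta$. "With high probability" (w.h.p.) means with probability tending to one as $d\to\infty$, uniformly in the other parameters.

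## 2 Problem Setup

The error of $\bar y\in\{\pm1\}^n$ is
$$\mathcal R(\bar y)=\frac1n\min_{\pm}\#\{i:\pm\bar y_i\ne y_i\}.$$
The Bayes classifier, which knows $\mu$ and $\Sigma$, has error probability $\mathcal R_*=\bar\Phi(\sqrt{\mathrm{SNR}})$.

**Algorithm 1 (Relax and round).**

1. Let $Y$ be any maximizer of (2).
2. Let $u$ be any leading eigenvector of $Y$, and set $\hat y=\operatorname{sgn}(u)$.
3. Output $\tilde y=\operatorname{sgn}(H\hat y)$.

Step 3 is one projected power step of Davis et al. (2021). Ties in the signs are broken arbitrarily.

The matrix $H$ depends only on the column space of $X$. As in that paper, we may therefore work in the canonical coordinates
$$X=[z,\ G],\qquad z=y+\sigma\xi,\qquad\sigma=\mathrm{SNR}^{-1/2}.\tag{3}$$
Here $\xi\in\mathbb R^n$ and $G\in\mathbb R^{n\times m}$, with $m=d-1$, have independent standard Gaussian entries and are independent of $y$. The rows of $G$ are $g_i^\top$. We write
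$$Q=\begin{pmatrix}a&b^\top\\b&B\end{pmatrix},\qquad q_i(Q)=x_i^\top Qx_i,\qquad P=I-e_1e_1^\top.$$
Lemma 1 shows that (2) is equivalent to the ellipsoid regression
$$\min_{Q\succeq0}\ F_0(Q),\qquad F_0(Q)=\sum_{i=1}^n\Big(\sqrt{q_i(Q)}-1\Big)^2.\tag{4}$$

## 3 Main Results

### 3.1 Assumptions

Fix $\varepsilon\in(0,1/4)$.

**Assumption 1.** $n\ge(1/4+\varepsilon)d^2$ and $\log n\le d^{1/100}$.

The second condition only serves to absorb logarithms.

### 3.2 Structure of the solutions

**Theorem 1.** For each $\delta\in(0,1)$ there are $K$ and $d_0$ with the following property. Suppose that $d\ge d_0$, Assumption 1 holds, and $\mathrm{SNR}\ge K$. With probability at least $1-\delta$, every maximizer of (2) has the form $Y=\Omega XQX^\top\Omega$ in the coordinates (3). Here $\Omega$ is diagonal with $\|\Omega-I\|\lesssim d^{-1/2}\log n$, the matrix $Q$ minimizes (4), and
$$a\gtrsim\min\Big\{1,\frac{\mathrm{SNR}}d\Big\},\qquad\|QP\|\le K\max\Big\{\frac1{\mathrm{SNR}},\frac1{\sqrt d}\Big\}\,a,\qquad\|Y\|_F\lesssim n\sqrt{\frac{\mathrm{SNR}}d}.$$

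**Remark 1.** Hyperplane rounding returns the signs $\bar y$ of an $N(0,Y)$ vector. Given the data,
$$\mathbb E\langle\bar y,y\rangle^2=\frac2\pi\sum_{i,j}y_iy_j\arcsin Y_{ij}\le\sum_{i,j}|Y_{ij}|\le n\|Y\|_F.$$
Its error therefore tends to $1/2$ when $\mathrm{SNR}=o(d)$.

### 3.3 Clustering results

**Theorem 2.** For each $\delta\in(0,1)$ there are $K$ and $d_0$ with the following property. Suppose that $d\ge d_0$, Assumption 1 holds, and $\mathrm{SNR}\ge K$. With probability at least $1-\delta$, for all choices in Algorithm 1,
$$\mathcal R(\hat y)\le K\Big(\mathcal R_*+\frac{d\log n}n\Big),\qquad\mathcal R(\tilde y)\le K\mathcal R_*.$$

**Remark 2.** If $n\mathcal R_*\to0$, for instance if $\mathrm{SNR}\ge2\log n$, then $\tilde y=\pm y$ w.h.p. Exact recovery is impossible when $\mathrm{SNR}\le(2-c)\log n$, even for known $\Sigma$ (Ndaoud, 2022).

**Theorem 3.** Suppose that $n\le(1/4-\varepsilon)d^2$. For every SNR there is a random matrix $Y$, independent of $y$, that maximizes (2) w.h.p.

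Thus $d^2/4$ is the threshold for all solutions to be informative. We do not claim that every rule for selecting a maximizer fails below it. We also do not treat small SNR or the window $n=(1/4+o(1))d^2$.

## 4 Proof Strategy and Key Innovations

### 4.1 Why Frobenius bounds are not enough

In (4), the planted matrix $e_1e_1^\top$ costs about $n\sigma^2$, while the uninformative matrix $P/m$ costs about $n/d$. When $\mathrm{SNR}\ll d$, the minimizer is mostly uninformative, and one expects a spike $a$ of order $\mathrm{SNR}/d$.

Infeasibility of ellipsoid fitting leads to $\|QP\|_F\lesssim d^{-1/2}$. This isolates the spike only when $\mathrm{SNR}\gg\sqrt d$. To reach constant or logarithmic SNR we prove
$$\|QP\|\le K/d.\tag{5}$$
Near the threshold, (4) has about twice as many unknowns as samples. It is not strongly convex, so the usual stability arguments for the minimizer are unavailable.

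### 4.2 Adding and removing coordinates

The dual of (4), after a harmless truncation, is strongly concave. We obtain (5) from a large family of nearly optimal dual points.

First we add $k$ fresh Gaussian columns. This lowers the optimal value by only $O(kn/d^2)$, so the new dual optimum is nearly optimal for the original data. Its feasibility also forces it to correlate with the squares of the new columns. Hence the set of nearly optimal dual points has mean width at least of order $\sqrt k\,n/d$.

Next we remove a direction $v\perp e_1$. The reduced dual problem inherits this width and is independent of $Xv$. It therefore has a nearly optimal point that pairs strongly with whatever $Qv$ contributes to the fit, and weak duality gives $\|Qv\|\le K/d$. The part of this argument that depends on $v$ fails with probability $O(e^{-2d})$, which permits a union bound over a net of directions.

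## A Preliminaries

Except in the proof of Theorem 3, Assumption 1 holds, $\sigma\le1$, and $d$ is large. We often use $\sqrt n\lesssim n/d$. Put
$$L=\log n,\qquad s=\min\{\sigma,d^{-1/2}\},\qquad\zeta_i=\frac{z_i^2-1-\sigma^2}\sigma=2y_i\xi_i+\sigma(\xi_i^2-1).$$
In Appendices A–C, the matrix $G$ may have $m=d-1+l$ columns for any fixed $l\ge0$. The constants do not depend on $l$.

**Lemma 1.** If $Y$ maximizes (2), there is a minimizer $Q$ of (4) such that $Y=\Omega XQX^\top\Omega$ with $\Omega=\operatorname{diag}(q_i(Q)^{-1/2})$, provided that all $q_i(Q)$ are positive.

*Proof.* Write a feasible $Y$ as $UU^\top$, where $U\in\mathbb R^{n\times n}$ has unit rows $u_i$. Then
$$n-\langle H,Y\rangle=\min_M\|U-XM\|_F^2.$$
For fixed $M$, the minimum over $U$ is $F_0(MM^\top)$. If $M^\top x_i\ne0$, the unique optimal row is $u_i=M^\top x_i/\|M^\top x_i\|$. A maximizer $Y$ gives a jointly optimal pair $(U,M)$, and we take $Q=MM^\top$. ∎

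**Lemma 2.** The following event $\mathcal E$ holds w.h.p.

- **(E1)** $\frac12I\preceq X^\top X/n\preceq3I$ and $\|G^\top G/n-I\|_F\le C$.
- **(E2)** $\|X\theta\|_4\le Cn^{1/4}\|\theta\|$ for all $\theta$.
- **(E3)** $\max_i\|x_i\|^2\le Cd$, $\ \sum_i(\|g_i\|^2-m)^2\le Cnd$, $\ \|\zeta\|^2\le Cn$, and $\|\zeta\|_\infty\le CL$.
- **(E4)** $\#\{i:|x_i^\top\theta|\le t\}\le Cn(t+\sqrt{d/n})$ for all unit $\theta$ and $0<t\le1/4$.

*Proof.* The tools are standard (Vershynin, 2018). Gaussian covariance estimation gives (E1), since $\|G^\top G/n-I\|_F\lesssim\sqrt m\sqrt{m/n}$. Gaussian tail bounds and Chebyshev's inequality give (E3).

Chevet's inequality gives $\mathbb E\|G\|_{2\to4}\lesssim\sqrt m+n^{1/4}\lesssim n^{1/4}$. Gaussian concentration and $\|z\|_4\lesssim n^{1/4}$ then give (E2).

For (E4), given $y_i$, the variable $x_i^\top\theta$ is Gaussian. Either its standard deviation is at least $1/2$, or its mean has modulus at least $3/4$. In both cases its density is bounded on $[-1/4,1/4]$. The Vapnik–Chervonenkis inequality for slabs makes the resulting bound uniform. ∎

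We use the following result.

**Theorem A** (Misiakiewicz and Wen, 2026). Let $g_1,\dots,g_N$ be independent standard Gaussian vectors in $\mathbb R^m$, with $m\to\infty$.

(a) If $\limsup N/m^2<1/4$, then w.h.p. some $B\succeq0$ satisfies $g_i^\top Bg_i=1$ for all $i$.

(b) Let $N/m^2\to\alpha_0\in(1/4,1/2)$, let $\varphi(t)=1-e^{-t^2}$, and let $C_0$ be a sufficiently large constant. There is $c>0$ such that w.h.p.
$$\frac1N\sum_{i=1}^N\varphi(g_i^\top Bg_i-\operatorname{Tr}B-t)\ge c\qquad\text{for all }B\succeq0,\ \|B\|_F=1,\ |t|\le C_0.$$

Part (a) is their Theorem 1.2(a). Part (b) is the uniform risk gap from which they deduce Theorem 1.2(b); see their Sections 1.5 and 4.

**Lemma 3.** There is $c_0=c_0(\varepsilon)>0$ such that w.h.p.
$$\frac1n\sum_i|g_i^\top Bg_i-t|\ge c_0\|B\|_F\qquad\text{for all }B\succeq0,\ t\in\mathbb R.$$

*Proof.* Let $\|B\|_F=1$. If $|t-\operatorname{Tr}B|>C_0$, the left side is at least $C_0-\|G^\top G/n-I\|_F\ge1$, for $C_0$ large.

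Otherwise, split the samples into $\lfloor n/N\rfloor\ge1$ blocks of size $N=\lfloor(1/4+\varepsilon/2)m^2\rfloor$. By Markov's inequality, w.h.p. at least half of the blocks satisfy the conclusion of Theorem A(b). These blocks contain at least $n/4$ samples, and $\varphi(t)\le|t|$. ∎

## B Global geometry

For $Q\succeq0$ put $t(Q)=(1+\sigma^2)a+\operatorname{Tr}B-1$ and
$$\rho(Q)=\sigma a+\|b\|+\|B\|_F+|t(Q)|.$$
Then
$$q_i(Q)-1=\big(\sigma a\zeta_i+2z_ig_i^\top b\big)+\big(g_i^\top Bg_i-\operatorname{Tr}B\big)+t(Q).\tag{6}$$
If $|t(Q)|\le1/2$, then $a\ge1/8$ or $\operatorname{Tr}B\ge1/4$. Consequently,
$$\rho(Q)\gtrsim s\ \text{ always},\qquad\rho(Q)\gtrsim d^{-1/2}\ \text{ if }a=0.\tag{7}$$

**Proposition 1.** W.h.p., $\|q(Q)-\mathbf 1\|_1\gtrsim n\rho(Q)$ for all $Q\succeq0$.

*Proof.* Define
$$\mathcal N(\nu)=\inf_{B\succeq0,\ t\in\mathbb R}\ \frac1n\sum_i|\nu_i+g_i^\top Bg_i-t|.$$
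This function is determined by $G$ and is sublinear. It satisfies $0\le\mathcal N(\nu)\le\|\nu\|_1/n\le\|\nu\|/\sqrt n$. It is therefore the support function of a compact set in the ball of radius $n^{-1/2}$.

Let $\gamma$ be a fresh standard Gaussian column. Lemma 3, applied to $[G,\gamma]$ and $\operatorname{diag}(B,1)$, gives $\mathcal N(\gamma^2-\mathbf 1)\ge c_0$ w.h.p. Hence $\mathbb E_\gamma\mathcal N(\gamma^2-\mathbf 1)\ge c_0/2$ w.h.p. over $G$. Fix such a $G$ that also satisfies (E2) and (E4) for $\theta\perp e_1$.

For a unit vector $\theta=(\theta_1,b)$, let $\nu(\theta)=\theta_1\zeta+2z\odot Gb$. Its coordinates are independent and centered. The map $(y_i,\xi_i)\mapsto-(y_i,\xi_i)$ fixes $\zeta_i$ and flips $z_i$, so
$$\mathbb E|\nu_i(\theta)|\gtrsim\max\{|\theta_1|,|g_i^\top b|\}.$$
By (E4) and the comparison inequality of Lemma 8, $\mathbb E\mathcal N(\nu(\theta))\ge c$.

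Clip the coordinates of $\nu(\theta)$ at $\pm d^{1/4}$. This changes $\mathcal N$ by at most $\|\nu(\theta)\|^2/(nd^{1/4})$. That quantity is $O(d^{-1/4})$ in expectation, and also on $\mathcal E$, where $\|\nu(\theta)\|\lesssim\sqrt n$. By McDiarmid's inequality, the clipped version deviates from its mean by any fixed constant with probability $\exp(-\Omega(n/\sqrt d))$.

On $\mathcal E$ the map $\theta\mapsto\mathcal N(\nu(\theta))$ is $C$-Lipschitz. A union bound over a net of size $e^{Cd}$ shows that w.h.p. $\mathcal N(\nu(\theta))\gtrsim\|\theta\|$ for all $\theta$.

Now let $e=\|q(Q)-\mathbf 1\|_1/n$. By (6),
$$e\ge\mathcal N(\nu(\sigma a,b))\gtrsim\sigma a+\|b\|.$$
Removing the first bracket in (6) thus gives
$$\frac1n\sum_i|g_i^\top Bg_i-\operatorname{Tr}B+t(Q)|\lesssim e.$$
Lemma 3 yields $\|B\|_F\lesssim e$. Averaging inside the absolute value and using (E1) yields $|t(Q)|\lesssim e$. ∎

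## C Properties of the truncated problem

Let $\chi(t)=t^2/(1-t)$. For $q\ge0$,
$$(\sqrt q-1)^2=\sup_{t<1}\{t(q-1)-\chi(t)\},$$
and for $q>0$ the maximizer is $t=1-q^{-1/2}$. Put $\kappa=L^2/\sqrt d$ and define
$$\ell(q)=\max_{|t|\le\kappa}\{t(q-1)-\chi(t)\},\qquad F(Q)=\sum_i\ell(q_i(Q)).$$
The maximizer is $\ell'(q)$. We have $\ell(q)\le(\sqrt q-1)^2$, with equality if $|\ell'(q)|<\kappa$.

Since $1\le\chi''\le3$ on $[-\kappa,\kappa]$, the function $\ell$ is convex with a $1$-Lipschitz derivative, and
$$\ell'(q)^2\le2\ell(q)\le(q-1)^2,\qquad\ell(q)\ge\underline\ell(|q-1|).\tag{8}$$
Here $\underline\ell(u)=\max_{0\le t\le\kappa}(tu-2t^2)$ is convex and increasing, and $\underline\ell(u)\ge u\min\{u,\kappa\}/8$.

Define
$$V(X)=\min_{Q\succeq0}F(Q),\qquad D(\psi)=-\sum_i\big(\psi_i+\chi(\psi_i)\big),$$
$$\mathcal K(X)=\{\psi\in[-\kappa,\kappa]^n:\ X^\top\operatorname{diag}(\psi)X\succeq0\}.$$
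These definitions make sense for any matrix with $n$ rows and depend only on its column space. The minimum is attained, because $F$ is coercive when the columns are independent. By the definition of $\ell$,
$$F(Q)\ge D(\psi)+\langle\psi,q(Q)\rangle\qquad\text{for all }\psi\in[-\kappa,\kappa]^n.\tag{9}$$

**Lemma 4.** For any data matrix, $D$ has a unique maximizer $\psi^*$ on $\mathcal K$, and $D(\psi^*)=V$. Every minimizer $Q$ of $F$ satisfies $\psi_i^*=\ell'(q_i(Q))$ and $\Lambda Q=0$, where $\Lambda=X^\top\operatorname{diag}(\psi^*)X$. Moreover,
$$\|\psi^*\|^2\le2V,\qquad\sum_i\psi_i^*\le-V.$$
If $\psi\in\mathcal K$ and $D(\psi)\ge V-u$, then
$$\|\psi-\psi^*\|^2\le2u,\qquad\Big|\sum_i\psi_i\Big|\le9(V+u).\tag{10}$$

*Proof.* Take a minimizer $Q$ and set $\psi_i^*=\ell'(q_i(Q))$. The optimality conditions are $\Lambda\succeq0$ and $\Lambda Q=0$. Hence $\psi^*\in\mathcal K$ and $V=D(\psi^*)+\langle\Lambda,Q\rangle=D(\psi^*)$. By (9), $D\le V$ on $\mathcal K$.

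The function $D$ is $1$-strongly concave, which gives uniqueness and the first bound in (10). Taking $\psi=0$ gives $\|\psi^*\|^2\le2V$. The remaining bounds follow from $\sum_i\psi_i=-D(\psi)-\sum_i\chi(\psi_i)$ and $0\le\chi(t)\le2t^2$. ∎

**Lemma 5.** W.h.p., $V(X)\asymp ns^2$, $V(G)\asymp n/d$, and $\|\psi^*\|_\infty\lesssim L/\sqrt d$. Also w.h.p., $F$ and $F_0$ have the same minimizers, and these all satisfy $\rho(Q)\lesssim s$. With probability at least $1-\delta$,
$$\|\psi^*\|_4\le Kn^{1/4}d^{-1/2}.\tag{11}$$

*Proof.* Evaluate $F$ at $P/m$ and at $e_1e_1^\top/(1+\sigma^2)$. By (E3) and (8), $V(G)\lesssim n/d$ and $V(X)\lesssim ns^2$. Proposition 1 and Jensen's inequality give
$$F(Q)\ge n\,\underline\ell(c\rho(Q)).$$
Since $d^{-1/2}=o(\kappa)$, this implies $\rho(Q)\lesssim s$ at all minimizers. Together with (7), it also gives the lower bounds on the two values.

Let $Q^{(i)}$ be the minimizer of $\sum_{j\ne i}\ell(q_j(Q))$ of least Frobenius norm. It is independent of the $i$th sample. By (6) and (E3), $|q_i(Q)-1|\lesssim d\rho(Q)$. So Proposition 1 survives the removal of any one sample, and the preceding argument gives $\rho(Q^{(i)})\le Cs$ for all $i$ simultaneously.

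Let $Q$ minimize $F$. Adding the optimality inequalities for $Q$ and $Q^{(i)}$ gives $\ell(q_i(Q))\le\ell(q_i(Q^{(i)}))$. By (8),
$$|\psi_i^*|\le|q_i(Q^{(i)})-1|.$$
Given $Q^{(i)}$, the right side has subexponential norm $O(\rho(Q^{(i)}))$, by (6) and the Hanson–Wright inequality. Apply this on the event $\{\rho(Q^{(i)})\le Cs\}$, which does not involve sample $i$. A union bound gives $\|\psi^*\|_\infty\lesssim L/\sqrt d$. Markov's inequality for the sum of fourth powers gives (11).

In particular $\|\psi^*\|_\infty<\kappa$, so $F=F_0$ at every minimizer of $F$. Since $F\le F_0$ everywhere, the two sets of minimizers coincide. ∎

## D Properties of nearly optimal dual points

In this appendix $d^{-1/2}\le\sigma\le1$, so that $V=V(X)\asymp n/d$ w.h.p. For a unit vector $v\perp e_1$, put $P_v=I-vv^\top$.

### D.1 Adding coordinates

Let $\gamma_1,\gamma_2,\dots$ be fresh standard Gaussian columns, and let $X_l=[X,\gamma_1,\dots,\gamma_l]$.

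**Lemma 6.** For fixed $k$ and $\omega$,
$$\mathbb P\big(V(X)-V(X_k)>\omega kn/d^2\big)\le C/\omega+o(1),$$
where $C$ does not depend on $k$.

*Proof.* Fix $1\le l\le k$ and work with the data $X_l$. Let $\mathcal E_l$ be the event that $\mathcal E$ and the high-probability conclusions of Lemma 5 hold for these data. It is invariant under rotations of the $m$ Gaussian columns.

On $\mathcal E_l$, take a minimizer $Q$ and a unit vector $v\perp e_1$. We have
$$q(Q)-q(P_vQP_v)=2(X_lv)\odot(X_lQv)-(v^\top Qv)(X_lv)^2.$$
By (E2), this vector has norm $O(\sqrt n\|Qv\|)$. Smoothness of $\ell$ and $\Lambda Q=0$ give
$$V(X_lP_v)-V(X_l)\le F(P_vQP_v)-F(Q)\le(v^\top\Lambda v)(v^\top Qv)+Cn\|Qv\|^2.$$

Average over a uniform unit vector $v\perp e_1$. First,
$$\mathbb E_v\|Qv\|^2=\|QP\|_F^2/m\lesssim d^{-2}.$$
Second, $\Lambda$ and $Q$ are positive semidefinite, so the formula for fourth moments on the sphere gives
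$$\mathbb E_v(v^\top\Lambda v)(v^\top Qv)\le3m^{-2}\operatorname{Tr}(P\Lambda)\operatorname{Tr}B.$$
Here $\operatorname{Tr}B\lesssim1$. By Lemma 4 and (E3),
$$\operatorname{Tr}(P\Lambda)=m\sum_i\psi_i^*+\sum_i\psi_i^*(\|g_i\|^2-m)\le\|\psi^*\|\sqrt{Cnd}\lesssim n.$$

Rotation invariance now gives
$$\mathbb E\big[(V(X_{l-1})-V(X_l))\mathbf 1_{\mathcal E_l}\big]\lesssim n/d^2.$$
The increments are nonnegative. Sum over $l$ and apply Markov's inequality. ∎

For a compact set $T\subset\mathbb R^n$ and a centered random vector $W$, let
$$w_T(W)=\mathbb E\sup_{t\in T}\langle t,W\rangle.$$
The expectation is over $W$ only. Translating $T$ does not change $w_T(W)$.

**Lemma 7.** There is $\omega=\omega(\varepsilon,\delta)$ such that the following holds for every fixed $k$ and all large $d$. Put
$$\tau=\frac{\omega kn}{d^2},\qquad S=\{\psi\in\mathcal K(X):D(\psi)\ge V-\tau\},\qquad\Xi=\frac1{\sqrt k}\sum_{l=1}^k(\gamma_l^2-\mathbf 1).$$
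With probability at least $1-\delta$ over $X$, we have $w_S(\Xi)\gtrsim\sqrt k\,n/d$.

*Proof.* By Lemmas 5 and 6, we can choose $\omega$ so that the event
$$\{V(X_k)\ge V-\tau\}\cap\{V(X_k)\ge cn/d\}\cap\{V\le Cn/d\}$$
has probability at least $1-\delta/2$. With probability at least $1-\delta$ over $X$, its conditional probability is then at least $1/2$.

On this event, the dual optimum $\psi^+$ for $X_k$ lies in $S$, because $\mathcal K(X_k)\subset\mathcal K(X)$. Its feasibility for $X_k$ gives $\langle\psi^+,\gamma_l^2\rangle\ge0$ for each $l$. By Lemma 4,
$$\langle\psi^+,\Xi\rangle\ge-\sqrt k\sum_i\psi_i^+\ge c\sqrt k\,n/d.$$
The quantity $\sup_{\psi\in S}\langle\psi-\psi^*,\Xi\rangle$ is always nonnegative. Hence
$$w_S(\Xi)\ge\tfrac c2\sqrt k\,n/d-\mathbb E|\langle\psi^*,\Xi\rangle|.$$
The last term is at most $\sqrt2\|\psi^*\|=o(n/d)$. ∎

### D.2 Removing a direction

**Proposition 2.** Let $d^{-1/2}\le\sigma\le1$. With probability at least $1-3\delta$, every minimizer $Q$ of $F$ satisfies $\|QP\|\le K/d$.

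*Proof.* We work on the events of Lemmas 2, 5 and 7. The constant $k$ is chosen at the end.

Fix a unit vector $v\perp e_1$. Put $\tilde X=XP_v$ and $\gamma=Xv$. Then $\gamma$ is standard Gaussian and independent of $\tilde X$. Let $\tilde V\ge V$ and $\tilde\psi$ be the value and the dual optimum for $\tilde X$. Evaluating $F$ at $(P-vv^\top)/m$ gives $\tilde V\lesssim n/d$ on $\mathcal E$.

Define
$$p(\theta,\gamma)=(v^\top\theta)\gamma^2+2\gamma\odot\tilde X\theta.$$
Then $q(Q)=q(P_vQP_v)+p(Qv,\gamma)$. By (9), every minimizer $Q$ satisfies
$$\langle\psi,p(Qv,\gamma)\rangle\le V-D(\psi)\qquad\text{for all }\psi\in\mathcal K(\tilde X).\tag{12}$$

*Step 1: the contribution of $\tilde\psi$.* Condition on $\tilde X$. Apply Bernstein's inequality to $\langle\tilde\psi,\gamma^2\rangle$ and Gaussian concentration to $\|\tilde X^\top(\tilde\psi\odot\gamma)\|$. With probability at least $1-3e^{-2d}$,
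$$\sup_{\|\theta\|=1}|\langle\tilde\psi,p(\theta,\gamma)\rangle|\lesssim\Big|\sum_i\tilde\psi_i\Big|+\sqrt d\|\tilde\psi\|+d\kappa+\sqrt d\|\operatorname{diag}(\tilde\psi)\tilde X\|.$$
By Lemma 4, Hölder's inequality and (E2), this gives
$$\sup_{\|\theta\|=1}|\langle\tilde\psi,p(\theta,\gamma)\rangle|\lesssim n/d+\sqrt d\,n^{1/4}\|\tilde\psi\|_4.\tag{13}$$

First use the crude bound $\|\tilde\psi\|_4\le\kappa n^{1/4}$, which makes (13) of order $L^2n/d$. Since $\|Qv\|\lesssim d^{-1/2}$, inequality (12) with $\psi=\tilde\psi$ gives $\tilde V-V\lesssim L^2nd^{-3/2}$. Therefore, for large $d$,
$$\tilde V-V+2\tau\le u_0:=nd^{-7/5}.$$
By (10), every $\psi\in\mathcal K(\tilde X)$ with $D(\psi)\ge\tilde V-u_0$ satisfies
$$\|\psi-\tilde\psi\|_4\le(8\kappa^2u_0)^{1/4}\le r_4:=2Ln^{1/4}d^{-3/5}.\tag{14}$$
This applies to $\psi^*\in\mathcal K(X)\subset\mathcal K(\tilde X)$. By (11), $\|\tilde\psi\|_4\le Kn^{1/4}d^{-1/2}$. Returning to (13), we get
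$$\sup_{\|\theta\|=1}|\langle\tilde\psi,p(\theta,\gamma)\rangle|\le K_1n/d,\tag{15}$$
where $K_1$ does not depend on $k$.

*Step 2: concentration.* For integers $1\le j\le u_0/\tau$ and unit vectors $\theta$, define
$$T_j=\{\psi-\tilde\psi:\ \psi\in\mathcal K(\tilde X),\ D(\psi)\ge\tilde V-j\tau\},\qquad f_{j,\theta}(\gamma')=\sup_{t\in T_j}\langle t,p(\theta,\gamma')\rangle.$$
These functions are determined by $\tilde X$. Condition on an $\tilde X$ that satisfies the bound in (E2). By (14) and Hölder's inequality, $f=f_{j,\theta}$ satisfies
$$|f(\gamma')-f(\gamma'')|\le r_4\big(\|\gamma'\|_4+\|\gamma''\|_4+Cn^{1/4}\big)\|\gamma'-\gamma''\|.\tag{16}$$
The Gaussian Poincaré inequality gives $\operatorname{Var}f\lesssim r_4^2\sqrt n$. Thus the set
$$\{\gamma':\ \|\gamma'\|_4\le2n^{1/4},\ \ f(\gamma')\ge\mathbb Ef-Cr_4n^{1/4}\}$$
has Gaussian measure at least $1/2$. By Gaussian isoperimetry, $\gamma$ is within distance $C\sqrt{dL}$ of this set, except with probability $n^{-5d}$. On $\mathcal E$ we have $\|\gamma\|_4\lesssim n^{1/4}$, so (16) yields
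$$f_{j,\theta}(\gamma)\ge\mathbb Ef_{j,\theta}-Cr_4n^{1/4}\sqrt{dL}=\mathbb Ef_{j,\theta}-o(n/d).\tag{17}$$

Take a union bound over the at most $d$ values of $j$ and over an $n^{-2}$-net of unit vectors $\theta$, of size at most $n^{3d}$. Both $f_{j,\theta}(\gamma)$ and $\mathbb Ef_{j,\theta}$ are $O(n)$-Lipschitz in $\theta$. Hence, outside an event of probability $dn^{-2d}$, (17) holds for all $j$ and all unit $\theta$.

*Step 3: a lower bound on the mean.* Choose $j$ with $V-2\tau\le\tilde V-j\tau\le V-\tau$. Step 1 shows that this $j$ is in the allowed range. We have $S-\tilde\psi\subset T_j$.

For a fresh Gaussian vector $\gamma'$, put $W=p(\theta,\gamma')-(v^\top\theta)\mathbf 1$. Given $X$, its coordinates are independent and centered. By (10), $|\sum_i(\psi_i-\tilde\psi_i)|\lesssim n/d$ for $\psi\in S$. Therefore
$$\mathbb Ef_{j,\theta}\ge w_S(W)-Cn/d.\tag{18}$$

By (10), $S$ lies in a ball of radius $r=\sqrt{2\tau}$, and $r\sqrt n=\sqrt{2\omega k}\,n/d$. Lemma 7 thus says that $w_S(\Xi)\ge\eta r\sqrt n$, where $\eta=c/\sqrt\omega$ **does not depend on $k$**. Also $\mathbb E\Xi_i^4\le60$.

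The symmetry $\gamma'\mapsto-\gamma'$ gives
$$\mathbb E|W_i|\gtrsim\max\{|v^\top\theta|,|x_i^\top P_v\theta|\}.$$
Let $\eta'$ be the constant that Lemma 8 associates with $\eta$. By (E4), there is $h=h(\eta')>0$ such that $\mathbb E|W_i|\ge h$ for all but $\eta'n$ indices. Lemma 8 gives
$$w_S(W)\ge c_1\sqrt k\,n/d,\qquad c_1=c_1(\varepsilon,\delta)>0.\tag{19}$$

*Step 4: conclusion.* Combine (15) and (17)–(19), and choose $k=k(\varepsilon,\delta)$ large. For every unit $\theta$,
$$\sup_{\psi\in\tilde\psi+T_j}\langle\psi,p(\theta,\gamma)\rangle\ge\big(c_1\sqrt k-K_1-C-o(1)\big)\frac nd\ge\frac nd.$$
All these $\psi$ have $D(\psi)\ge V-2\tau$. Since $p$ is linear in $\theta$, inequality (12) implies
$$\|Qv\|\le2\tau d/n=2\omega k/d.$$

Apart from the events fixed at the start, which do not depend on $v$, the failure probability is at most $4e^{-2d}$. A union bound over a $1/2$-net of the unit sphere of $e_1^\perp$, of size at most $5^d$, gives $\|QP\|\le4\omega k/d$. ∎

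## E Proofs of Section 3

We intersect a bounded number of events of probability $1-O(\delta)$ and rename $\delta$ at the end.

### E.1 Proof of Theorem 1

Lemmas 1, 4 and 5 give the representation of $Y$, with $\Omega_{ii}=1-\psi_i^*$. They also give $\rho(Q)\lesssim d^{-1/2}$. By (E1),
$$\|Y\|_F\lesssim n\|Q\|_F\lesssim\frac n{\sigma\sqrt d}.$$

To bound $a$ from below, we compare with the problem that has no planted column. Let $V_0=V(G)\asymp n/d$, with minimizer $B^0$ and dual optimum $\psi^0$. These are independent of $(y,\xi)$.

Put $\alpha=c_2\min\{1,(d\sigma^2)^{-1}\}$, where $c_2$ is a small constant, and consider
$$Q'=\operatorname{diag}\Big(\frac\alpha{1+\sigma^2},\ (1-\alpha)B^0\Big).$$
Then
$$q_i(Q')=\bar q_i+\frac{\alpha\sigma\zeta_i}{1+\sigma^2},\qquad\bar q_i=\alpha+(1-\alpha)g_i^\top B^0g_i.$$
Convexity gives $\sum_i\ell(\bar q_i)\le(1-\alpha)V_0$. Smoothness then gives
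$$V\le F(Q')\le(1-\alpha)V_0+\alpha\sigma\Big|\sum_i\ell'(\bar q_i)\zeta_i\Big|+\tfrac12\alpha^2\sigma^2\|\zeta\|^2.$$
Given $G$, the sum in the middle is centered, and by (8) its variance is $O(V_0)$. It is therefore at most $V_0/4$ in modulus w.h.p. The last term is at most $\alpha V_0/4$ if $c_2$ is small. Hence
$$V\le V_0-\alpha V_0/2.\tag{20}$$

In the other direction, (9) and $\psi^0\in\mathcal K(G)$ give, for every minimizer $Q$,
$$V\ge V_0-a|\langle\psi^0,z^2\rangle|-2\|b\|\,\|G^\top(\psi^0\odot z)\|.$$
By Lemma 4 and Chebyshev's inequality, $|\langle\psi^0,z^2\rangle|\lesssim n/d$ w.h.p. Moreover,
$$\mathbb E_z\|G^\top(\psi^0\odot z)\|^2\le2\sum_i(\psi_i^0)^2\|g_i\|^2\lesssim n.$$
So this norm is at most $Kn/d$ with probability at least $1-\delta$. Comparison with (20) yields
$$\alpha\le Ca+K\|b\|.$$

Suppose that $\sigma\ge d^{-1/2}$. Proposition 2 gives $\|b\|\le\|QP\|\le K/d$, with $K$ independent of $\sigma$. Once the SNR exceeds a large constant, it follows that $a\gtrsim\alpha=c_2/(d\sigma^2)$. Hence $\|QP\|\le K\sigma^2a$.

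Suppose instead that $\sigma<d^{-1/2}$. Then $\alpha=c_2$, and Lemma 5 gives $\|b\|\le\|QP\|\lesssim d^{-1/2}$. Hence $a\gtrsim1$ and $\|QP\|\lesssim d^{-1/2}a$. ∎

### E.2 Proof of Theorem 2

Put $\Delta=\max\{\sigma^2,d^{-1/2}\}$. Theorem 1 gives $\|Q-ae_1e_1^\top\|\le2K\Delta a$. Take the SNR and $d$ large enough that $K\Delta\le1/64$.

*The leading eigenvector.* By (E1), $\frac14I\preceq X^\top\Omega^2X/n\preceq4I$. Let $u$ be a unit leading eigenvector of $Y$, with eigenvalue $\lambda$, and put $w=X^\top\Omega u/\sqrt n$. Then $\|w\|\le2$ and
$$\frac a4\le\frac{\|Q\|}4\le\frac\lambda n=w^\top Qw\le a(w_1^2+8K\Delta).$$
Thus $w_1^2\ge1/8$. We also have
$$\lambda u=\sqrt n\,\Omega XQw,\qquad\|Qw-aw_1e_1\|\le4K\Delta a.$$
Since $\Omega$ has a positive diagonal, it follows that, up to a global sign,
$$\hat y=\operatorname{sgn}(z+G\beta),\qquad\|\beta\|\le16K\Delta.$$

For a fixed $\beta$, the probability that $y_i(z_i+g_i^\top\beta)\le0$ is $\bar\Phi\big((\sigma^2+\|\beta\|^2)^{-1/2}\big)$. The Gaussian hazard rate at $x$ is at most $1+\max\{x,0\}$, so
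$$\bar\Phi(1/\sigma-A\sigma)\le e^{2A}\mathcal R_*\qquad(A\ge0,\ \sigma\le1).\tag{21}$$
If $\sigma\ge d^{-1/16}$, then $\Delta=\sigma^2$, and (21) bounds the error probability by $K\mathcal R_*$. If $\sigma<d^{-1/16}$, the error probability is at most $\bar\Phi(d^{1/16}/2)\le n^{-2}$.

The relative Vapnik–Chervonenkis inequality (Boucheron et al., 2005, Theorem 5.1) implies the following. W.h.p., every halfspace in $\mathbb R^d$ has empirical measure at most twice its probability plus $CdL/n$. Applied to the points $y_ix_i$, it gives
$$r:=\mathcal R(\hat y)\le K(\mathcal R_*+dL/n).$$

*The projection step.* Align the sign of $\hat y$ with $y$, and put $\eta=\max\{\sigma^2,d^{-1/8}\}$. By (E2) and duality of norms,
$$\|X^\top(\hat y-y)\|\lesssim n^{1/4}\|\hat y-y\|_{4/3}\lesssim nr^{3/4}.$$
Then (E1) and (E2) give $\|H(\hat y-y)\|_4^4\lesssim nr^3$. The number of indices with $|(H(\hat y-y))_i|>\eta$ is therefore at most
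$$\frac{Cnr^3}{\eta^4}\le\frac{Kn\mathcal R_*^3}{\sigma^8}+\frac{Kd^{7/2}L^3}{n^2}\le Kn\mathcal R_*+o(1).$$
Here we used that $\mathcal R_*^2/\sigma^8$ is bounded. As the number is an integer, it is at most $2Kn\mathcal R_*$.

Next write
$$Hy=\vartheta z+H'y^\perp,\qquad\vartheta=\frac{\langle y,z\rangle}{\|z\|^2},\qquad y^\perp=y-\vartheta z.$$
Given $(y,\xi)$, the matrix $H'$ projects onto a uniformly random $m$-dimensional subspace of $z^\perp$. W.h.p., $1/3\le\vartheta\le2$ and $\|y^\perp\|_\infty\lesssim\sqrt L$.

For fixed $e,f\in z^\perp$, polarization and concentration of the Beta distribution give
$$\Big|\langle e,H'f\rangle-\frac m{n-1}\langle e,f\rangle\Big|\lesssim\frac{\sqrt{dL}}n\|e\|\|f\|$$
with probability at least $1-n^{-2}$. Take $f=y^\perp$, and let $e$ run over the projections of the coordinate vectors onto $z^\perp$. W.h.p.,
$$\|H'y^\perp\|_\infty\lesssim\sqrt{dL/n}=o(\eta).$$

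Outside the exceptional indices counted above, we thus have $y_i(H\hat y)_i\ge\vartheta y_iz_i-2\eta$. This is positive unless $y_iz_i\le6\eta$. The expected number of indices with $y_iz_i\le6\eta$ is $n\bar\Phi((1-6\eta)/\sigma)$.

If $\sigma\ge d^{-1/16}$, this expectation is $O(n\mathcal R_*)$ by (21), and Markov's inequality applies. Otherwise it tends to zero, so w.h.p. there are no such indices. In both cases $\mathcal R(\tilde y)\le K\mathcal R_*$. ∎

### E.3 Proof of Theorem 3

By Theorem A(a), w.h.p. some $B\succeq0$ has $g_i^\top Bg_i=1$ for all $i$. Take the one of least Frobenius norm and set $Y=GBG^\top$. If there is none, set $Y=I$. In both cases $Y$ is a function of $G$, so it is independent of $y$.

In the first case $Y$ is feasible and $HY=Y$. Hence $\langle H,Y\rangle=n$, which is the largest possible value because $H\preceq I$. ∎

## F Technical lemma

**Lemma 8.** For each $\eta\in(0,1)$ there is $\eta'>0$ with the following property. Let $T\subset\mathbb R^n$ be compact and contained in a ball of radius $r$. Suppose that $w_T(\Xi)\ge\eta r\sqrt n$ for some $\Xi$ with independent centered coordinates and $\mathbb E\Xi_i^4\le60$. Let $W$ have independent centered coordinates, with $\mathbb E|W_i|\ge h$ for all but $\eta'n$ indices. Then
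$$w_T(W)\ge\eta'hr\sqrt n.$$

*Proof.* Translate $T$ so that $\|t\|\le r$ on $T$. Let $\varsigma$ be a vector of independent uniform signs. The support function of $T$ is convex. So $w_T$ does not decrease when an independent coordinate is replaced by one that dominates it in the convex order. We also use that a centered variable supported in an interval is dominated by the centered law on the two endpoints.

Truncate $\Xi_i$ at level $M$ and recenter it. The result is bounded by $2M$, and it differs from $\Xi_i$ by at most $8/M$ in $L^2$. Therefore
$$\eta r\sqrt n\le2Mw_T(\varsigma)+8r\sqrt n/M.$$
With $M=16/\eta$, this gives $w_T(\varsigma)\ge\eta_1r\sqrt n$, where $\eta_1=\eta^2/64$.

Suppose that $\mathbb E|W_i|\ge h$. By Jensen's inequality, $W_i$ dominates its conditional expectation given $\mathbf 1\{W_i>0\}$. That variable is centered and takes two values, each of modulus at least $h/2$. It therefore dominates $(h/2)\varsigma_i$. Each remaining coordinate of $W$ dominates $0$. Hence
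$$w_T(W)\ge\frac h2\Big(w_T(\varsigma)-r\sqrt{\eta'n}\Big).$$
Taking $\eta'=\eta_1^2/4$ completes the proof. ∎
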